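\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dirichlet processes and shrinkage of the filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
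This article decides whether Stricker's theorem on semimartingales carries over to Dirichlet processes, i.e.\ to sums of a semimartingale and a process $A$ with $[A,A]=0$. The answer is negative. We construct real continuous Gaussian Dirichlet processes $X=B+A$, with $B$ a Brownian motion, which are not Dirichlet processes in their natural filtration. One of them is not even a weak Dirichlet process there, and another is orthogonal to all the martingales of that filtration. We also find the exact threshold. If the dyadic quadratic sums of $A$ are $O(\omega_k^2)$ for a regular sequence $(\omega_k)$, the Dirichlet property always passes to smaller filtrations if and only if $\sum_k\omega_k<\infty$. The same construction gives a Gaussian semimartingale whose time reversal is not a weak Dirichlet process.
\end{abstract}

{\bf Key words:} Dirichlet processes; Weak Dirichlet processes; Stricker's theorem; Natural filtration; Covariation; Time reversal.

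{\small\textbf{MSC 2020:} 60G07; 60G15; 60G48; 60H05}

\section{Introduction}

This article studies what happens to a Dirichlet process when the filtration is made smaller. For semimartingales the answer is Stricker's theorem \cite{S77}, see also \cite{Meyer}: a $\G$-semimartingale which is adapted to a subfiltration $\F$ is an $\F$-semimartingale. In particular, one can decide whether a process is a semimartingale in some filtration by looking at its natural filtration only.

Dirichlet processes go back to F\"ollmer \cite{Fo}, who replaced the finite variation part of a semimartingale by a process of zero quadratic variation. Their theory was continued in \cite{Ber,S88}. The larger class of weak Dirichlet processes, in which the remainder is only orthogonal to continuous local martingales, is studied in \cite{ER,GR,CJMS}. Both classes are known to behave well under $C^1$ transformations and changes of probability, see \cite{Ber,CJMS}. To our knowledge, the question whether Stricker's theorem holds for Dirichlet processes has remained unanswered. The classical proof rests on the fact that conditioning does not increase the mean variation, and there is no such argument for the quadratic variation of an optional projection.

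The closest earlier results that we know concern stationary sequences, where martingale approximation is the large scale analogue of the Dirichlet decomposition. Maxwell and Woodroofe \cite{MW} obtained such an approximation under a summability condition, whose optimality is discussed by Peligrad and Utev \cite{PU}. Queff\'elec and Voln\'y \cite{QV} used a Gaussian linear process to show that the approximation depends on the filtration. Their example goes in the direction opposite to ours: the approximation exists in the natural filtration and is lost in a larger one. In continuous time, Errami and Russo \cite{ER} gave a process with nonzero quadratic variation which is orthogonal to all the martingales of a Brownian filtration.

We come to our results. The main one is Theorem \ref{T_main}, which shows that Stricker's theorem fails for Dirichlet processes, even for real continuous Gaussian ones and for the natural filtration. It fails in two different ways. The covariation of $X$ with a Brownian motion of its natural filtration may not exist. Alternatively, all the covariations with martingales may exist and vanish, so that the Brownian part of $X$ disappears completely. These conclusions hold both for covariations defined by partitions and for those defined by regularization.

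The examples are as regular as they can be. Suppose that the sum of the squared increments of $A$ along the $k$-th dyadic partition is almost surely $O(\omega_k^2)$. Theorem \ref{T_Dini} extends Stricker's theorem to all c\`adl\`ag processes $S+A$, with $S$ a semimartingale, under the Dini condition $\sum_k\omega_k<\infty$. No integrability is required. On the other hand, Theorem \ref{T_main} provides counterexamples for every regular sequence with $\sum_k\omega_k=\infty$. The resulting equivalence is Corollary \ref{C_iff}. The sufficiency combines two known tools, namely the change of probability used for semimartingales and the dyadic argument of \cite{PU} and of the stochastic sewing lemma \cite{Le}. The new part is the necessity.

The idea of the counterexamples is the following. At time scale $2^{-k}$, the process $X$ is close to $\langle\gamma_k,W\rangle$, where $W$ is a multidimensional Brownian motion and the unit vectors $\gamma_k$ move slowly without converging. No single martingale of the filtration of $W$ can then follow $X$ at all small scales. Proposition \ref{P_pair} produces a Brownian motion $B$ which does follow it, in a filtration containing some information on the future of $W$. Finally, an absolutely continuous perturbation writes $W$ into the path of $X$. As a by-product, Proposition \ref{P_reversal} strengthens Walsh's example \cite{Walsh} of a semimartingale whose time reversal is not a semimartingale.

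The plan of the article is the following. Section \ref{S_prelim} contains the definitions and two elementary estimates. Section \ref{S_Dini} treats the positive result. In Section \ref{S_pair} we couple two Brownian motions with prescribed approximate covariations, and in Section \ref{S_failure} we deduce the counterexamples. A holomorphic function needed for the coupling is constructed in Appendix \ref{S_app}.

\section{Preliminaries, approximate covariations and related estimates}\label{S_prelim}

Unless otherwise stated, processes are c\`adl\`ag and indexed by $[0,1]$, and filtrations satisfy the usual conditions. The usual augmentation of the natural filtration of $X$ is denoted by $\F^X$, and the modulus of continuity of $X$ by $\delta(X,\cdot)$.

For $I=\,]s,t]$ we write $|I|=t-s$ and $\Delta_IX=X_t-X_s$. A \emph{family} is a finite deterministic collection $\pi$ of disjoint nonempty intervals of this form, contained in $]0,1]$. We set
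\[
|\pi|=\max_{I\in\pi}|I|,\qquad [X,Y]_\pi=\sum_{I\in\pi}\Delta_IX\,\Delta_IY .
\]
The trace of $\pi$ on $]0,t]$ is denoted by $\pi\wedge t$, and the partition of $]0,1]$ into $2^k$ equal intervals by $D_k$.

\begin{definition}\label{D_scheme}
A \textbf{scheme} is one of the following two objects.
\begin{itemize}
\item[(a)] A sequence of partitions $\pi_n$ of $]0,1]$ with $h_n:=|\pi_n|\to0$. We then set $[X,Y]^n_t=[X,Y]_{\pi_n\wedge t}$.
\item[(b)] A sequence $h_n\in\,]0,1]$ tending to $0$. We then set
\[
[X,Y]^n_t=\frac1{h_n}\int_0^t\big(X_{(s+h_n)\wedge t}-X_s\big)\big(Y_{(s+h_n)\wedge t}-Y_s\big)\,ds .
\]
\end{itemize}
The two \textbf{dyadic schemes} are (a) with $\pi_n=D_n$ and (b) with $h_n=2^{-n}$. The \textbf{covariation} $[X,Y]$ along a scheme is the limit of $[X,Y]^n$ uniformly in probability, when it exists.
\end{definition}

Type (b) is the regularization of Russo and Vallois \cite{RV}, in the form used for c\`adl\`ag processes in \cite{BR}. For two semimartingales, the covariation exists along every scheme and is the usual bracket. This is classical for (a), and for (b) see \cite{RV} and \cite[Proposition 2.8]{BR}.

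In both cases we can write
\begin{equation}\label{average}
[X,Y]^n_t=\int[X,Y]_{\pi\wedge t}\;p_n(d\pi),
\end{equation}
where $p_n$ is a probability on families $\pi$ with $|\pi|\le h_n$ which partition an interval $]r,1]$ with $r\le h_n$. In case (b), one takes $r$ uniform on $]0,h_n[$ and cuts $]r,1]$ at the points $r+ih_n$. In particular $|[X,Y]^n_t|^2\le[X,X]^n_t\,[Y,Y]^n_t$. Moreover, if $X$ is continuous and $V$ has finite total variation $\|V\|$, then
\begin{equation}\label{FV}
\sup_t|[X,V]^n_t|\le\delta(X,h_n)\,\|V\|\longrightarrow0 .
\end{equation}

\begin{definition}\label{D_Dir}
Let $X$ be adapted to a filtration $\F$.
\begin{itemize}
\item[(i)] A continuous process $A$ has \textbf{zero quadratic variation} if $[A,A]=0$ along every scheme.
\item[(ii)] $X$ is an $\F$-\textbf{Dirichlet process} if $X=S+A$, where $S$ is an $\F$-semimartingale and $A$ has zero quadratic variation.
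\item[(iii)] $X$ is an $\F$-\textbf{weak Dirichlet process along a scheme} if $X=M+A$, where $M$ is an $\F$-local martingale and, along that scheme, $[A,N]=0$ for all continuous $\F$-local martingales $N$.
\end{itemize}
\end{definition}

\begin{remark}\label{R_def}
\begin{enumerate}
\item If $X$ is continuous, the finite variation part of $S$ can be moved into $A$, so that $S$ may be taken to be a local martingale.
\item By \eqref{FV} and the Cauchy--Schwarz inequality, a Dirichlet process is a weak Dirichlet process along every scheme.
\item One often requires $[A,A]=0$ only along a fixed sequence of partitions, or only in the sense of regularization. Our negative results are proved along individual schemes, so they cover those definitions too.
\end{enumerate}
\end{remark}

\begin{definition}\label{D_modulus}
Let $\omega=(\omega_k)_{k\ge0}$ be a sequence of positive numbers. A continuous process $A$ with $A_0=0$ has \textbf{quadratic modulus} $\omega$ if
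\[
\sup_{k\ge0}\;\omega_k^{-2}\,[A,A]_{D_k}<\infty\quad\textup{a.s.}
\]
The sequence $\omega$ is \textbf{regular} if it is nonincreasing, tends to $0$, and $\omega_{k+1}/\omega_k\to1$.
\end{definition}

The next lemma allows us to work at fixed times.

\begin{lemma}\label{L_unif}
Fix a scheme, and let $X,N$ be continuous processes.
\begin{itemize}
\item[(i)] If $[X,X]^n_1\to0$ in probability, then $[X,X]=0$.
\item[(ii)] Suppose that $[X,X]_t=t$, that $[N,N]$ exists, and that $[X,N]^n_t\to0$ in probability for each $t$. Then $[X,N]=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Define $c^n_t(X,N)$ as in \eqref{average}, keeping only the intervals of $\pi$ which are contained in $]0,t]$. It differs from $[X,N]^n_t$ by at most $\delta(X,h_n)\delta(N,h_n)$. The process $c^n(X,X)$ is nondecreasing, which gives (i). For (ii), let $t_i=i/l$, $0\le i\le l$. By the Cauchy--Schwarz inequality,
\[
\sup_t|c^n_t(X,N)|\le\max_i|c^n_{t_i}(X,N)|
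+\max_{i<l}\big(c^n_{t_{i+1}}(X,X)-c^n_{t_i}(X,X)\big)^{1/2}\,c^n_1(N,N)^{1/2}.
\]
As $n\to\infty$, the right-hand side tends in probability to $([N,N]_1/l)^{1/2}$, and $l$ is arbitrary.
\end{proof}

\begin{lemma}\label{L_Gauss}
Let $Z,Z'$ be linear maps from $L^2(0,1)$ into a space of jointly Gaussian centered random variables, with $\E Z(\varphi)^2\le4\|\varphi\|_2^2$ and $\E Z'(\varphi)^2\le4\|\varphi\|_2^2$. Then, for every family $\pi$,
\[
\operatorname{Var}\Big(\sum_{I\in\pi}Z(\one_I)Z'(\one_I)\Big)\le32\,|\pi| .
\]
\end{lemma}
\begin{proof}
Write $Z_I=Z(\one_I)$, and let $T,T'\in\{Z,Z'\}$. The linear form $\varphi\mapsto\E[T_IT'(\varphi)]$ has norm at most $4|I|^{1/2}$. Bessel's inequality gives $\sum_{J\in\pi}(\E[T_IT'_J])^2\le16|I|\,|\pi|$, and hence $\sum_{I,J}(\E[T_IT'_J])^2\le16|\pi|$. By Wick's formula, the variance equals
\[
\sum_{I,J\in\pi}\big(\E[Z_IZ_J]\,\E[Z'_IZ'_J]+\E[Z_IZ'_J]\,\E[Z'_IZ_J]\big).
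\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Stricker's theorem under a Dini condition}\label{S_Dini}

We first give a criterion which involves only one filtration. It is a variant of the dyadic arguments of \cite{PU,Le}, and we include the proof.

\begin{lemma}\label{L_dyadic}
Let $U$ be an $\F$-adapted process, with $U_0=0$ and $U_t\in L^2$ for dyadic $t$. For a dyadic interval $J=\,]a,b]$ set $r_J=\E[\Delta_JU\,|\,\F_a]$, and let
\[
\alpha_k=\Big(\sum_{J\in D_k}\E\,r_J^2\Big)^{1/2}.
\]
If $\sum_k\alpha_k<\infty$, then $U=N+\Gamma$, where $N$ is a square integrable $\F$-martingale and $\Gamma$ has zero quadratic variation. Moreover
\begin{equation}\label{energy}
\E[\Gamma,\Gamma]_\pi\le9\Big(\sum_{k\ge n}\alpha_k\Big)^2\qquad\text{whenever }|\pi|<2^{-n}.
\end{equation}
\end{lemma}
\begin{proof}
Let $J'$ and $J''$ be the left and right halves of $J=\,]a,b]$, and set
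\[
d_J=r_{J'}+r_{J''}-r_J=r_{J''}-\E[r_{J''}\,|\,\F_a].
\]
This variable is $\F_b$-measurable, and it is centered conditionally on $\F_a$. So the $d_J$, $J\in D_k$, are orthogonal, and $\sum_{J\in D_k}\E d_J^2\le\alpha_{k+1}^2$.

For dyadic $t$ and large $k$, let $\Gamma^k_t$ be the sum of the $r_J$ over those $J\in D_k$ which are contained in $]0,t]$. Then $\Gamma_t^{k+1}-\Gamma_t^k$ is the corresponding sum of the $d_J$, and its $L^2$ norm is at most $\alpha_{k+1}$. Hence $\Gamma^k_t$ converges in $L^2$ to an $\F_t$-measurable variable $\Gamma^\infty_t$. Since $U-\Gamma^k$ is a martingale on the grid of $D_k$, the process $U-\Gamma^\infty$ is a martingale on the set of dyadic times. Let $N$ be the c\`adl\`ag martingale with terminal value $U_1-\Gamma^\infty_1$, and set $\Gamma=U-N$. Then $\Gamma$ is c\`adl\`ag and agrees with $\Gamma^\infty$ at dyadic times.

Suppose that the intervals of $\pi$ have dyadic endpoints and that $|\pi|\le2^{-n}$. For $I\in\pi$, let $\mathcal M(I)$ be the set of maximal dyadic intervals contained in $I$. It is a finite partition of $I$, with at most two members in each $D_k$ and none for $k<n$. Halving its members repeatedly, we get
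\[
\Delta_I\Gamma=\sum_{k\ge n}\ \sum_{J\in\mathcal M(I)\cap D_k}r_J\;+\;\sum_{k\ge n}\ \sum_{J\in D_k,\,J\subset I}d_J .
\]
Consider both sides as elements of $L^2(\Omega;\ell^2(\pi))$. The $k$-th term of the first series has norm at most $\sqrt2\,\alpha_k$. By orthogonality, the $k$-th term of the second has norm at most $\alpha_{k+1}$. This gives the bound in \eqref{energy} for such $\pi$. For a general family with $|\pi|<2^{-n}$, we replace each endpoint $t$ by $2^{-l}\lceil2^lt\rceil$, let $l\to\infty$, and use right continuity and Fatou's lemma.

The square of any jump of $\Gamma$ is at most $\liminf_k[\Gamma,\Gamma]_{D_k}$, which vanishes a.s.\ by \eqref{energy} and Fatou's lemma. So $\Gamma$ is continuous. It has zero quadratic variation by \eqref{energy}, \eqref{average} and Lemma \ref{L_unif}-(i).
\end{proof}

\begin{theorem}\label{T_Dini}
Let $\sum_k\omega_k<\infty$. Let $X=S+A$, where $S$ is a $\G$-semimartingale and $A$ has quadratic modulus $\omega$. Then $X$ is an $\F$-Dirichlet process for every subfiltration $\F$ of $\G$ to which it is adapted.
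\end{theorem}
\begin{proof}
Semimartingales and convergence in probability are unaffected by an equivalent change of probability. So we may suppose that $\Xi=\sup_k\omega_k^{-2}[A,A]_{D_k}$ is integrable.

We use the following classical result, see \cite[VII.58]{DM}. There is an equivalent probability $\Q$, with bounded density, under which $S=S_0+M+V$, where $M$ is a square integrable $\G$-martingale, $V$ has square integrable total variation, and $M_0=V_0=0$. We work under $\Q$, for which $\Xi$ is still integrable.

Let $V^p$ be the $\F$-dual predictable projection of $V$, see \cite[Chapter VI]{DM}. It has square integrable total variation, and $\E_\Q[\Delta_J(V-V^p)\,|\,\F_a]=0$ for $J=\,]a,b]$. The process
\[
U=X-X_0-V^p=M+(V-V^p)+A
\]
is $\F$-adapted and square integrable at dyadic times. Since $\F_a\subset\G_a$, we have $\E_\Q[\Delta_JU\,|\,\F_a]=\E_\Q[\Delta_JA\,|\,\F_a]$. By Jensen's inequality, $\alpha_k^2\le\omega_k^2\,\E_\Q\Xi$. Lemma \ref{L_dyadic} now yields the required decomposition $X=(X_0+V^p+N)+\Gamma$.
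\end{proof}

\section{Brownian motions with prescribed approximate covariations}\label{S_pair}

Let $H$ be $\R^2$ or the real space $\ell^2$, with canonical basis $(e_j)$, and let $H_{\mathbb C}$ be its complexification. Coordinates are written as superscripts. From now on $C$ is an absolute constant, which may change from line to line. We fix the following data.

\begin{hypothesis}\label{H_data}
The positive sequence $\omega$ is nonincreasing and tends to $0$, with $\omega_0\le1$ and $\omega_{k+1}\ge2^{-1/8}\omega_k$. The unit vectors $\gamma_k\in H$, $k\ge0$, satisfy $|\gamma_{k+1}-\gamma_k|\le\omega_k$.
\end{hypothesis}

It follows that, for all $k,n\ge0$,
\begin{equation}\label{slow}
\omega_k\le2^{|k-n|/8}\,\omega_n,\qquad|\gamma_k-\gamma_n|\le|k-n|\,2^{|k-n|/8}\,\omega_n .
\end{equation}
For a complex number $z$, we set $n(z)=0$ if $|z|<2$, and $n(z)=\lfloor\log_2|z|\rfloor$ otherwise. For $0<h\le1$, we let $m(h)$ be the integer $m$ such that $2^{-m-1}<h\le2^{-m}$. The next lemma is proved in Appendix \ref{S_app}.

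\begin{lemma}\label{L_v}
There is a bounded continuous function $v:\{\Re z\ge0\}\to H_{\mathbb C}$, holomorphic in $\{\Re z>0\}$, such that $v(\bar z)=\overline{v(z)}$ and, for every $\xi\in\R$,
\begin{equation}\label{v_est}
|v(i\xi)-\gamma_{n(\xi)}|\le C\omega_{n(\xi)},\qquad0\le1-|v(i\xi)|^2\le C\omega_{n(\xi)}^2 .
\end{equation}
\end{lemma}

\begin{proposition}\label{P_pair}
There exist independent standard Brownian motions $W=(W^j)$, one for each $e_j$, and continuous real processes $B,Y$ starting at $0$, all jointly Gaussian and centered, with the following properties.
\begin{itemize}
\item[(i)] $B$ is a standard Brownian motion of the filtration $\G=\F^{(W,B)}$. For each $t$, the increments of $(W,B)$ after time $t$ are independent of $(W_s)_{s\le t}$.
\item[(ii)] $Y$ is $\F^W$-adapted, and $Y_t=Y(\one_{]0,t]})$ for a Gaussian linear map on $L^2(0,1)$ satisfying $\E Y(\varphi)^2\le\|\varphi\|_2^2$.
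\item[(iii)] For every interval $I$, $\ \E\big(\Delta_I(Y-B)\big)^2\le C|I|\,\omega_{m(|I|)}^2$.
\item[(iv)] For $Z\in\{Y,B\}$, every $j$ and every family $\pi$,
\begin{equation}\label{cov_est}
\Big\|\,[Z,W^j]_\pi-\sum_{I\in\pi}|I|\,\gamma^j_{m(|I|)}\Big\|_{L^2(\Omega)}\le C\big(|\pi|^{1/2}+\omega_{m(|\pi|)}\big).
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
We use the Fourier transform $\hat\varphi(\xi)=\int e^{-i\xi t}\varphi(t)\,dt$. Let $K,\check K:L^2(\R)\to L^2(\R;H)$ and $L:L^2(\R)\to L^2(\R)$ be the Fourier multipliers with respective symbols
\[
v(i\xi),\qquad v(-i\xi),\qquad(1-|v(i\xi)|^2)^{1/2}.
\]
They are contractions, they map real functions to real functions, and
\begin{equation}\label{isometry}
\|K\varphi\|_2^2+\|L\varphi\|_2^2=\|\varphi\|_2^2 .
\end{equation}
By the Paley--Wiener theorem, the Laplace transform maps $L^2(\R_+)$ onto the Hardy space $H^2$ of the right half-plane. That space is stable under multiplication by bounded holomorphic functions. By translation and reflection, we deduce that for every $t$
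\begin{equation}\label{causal}
\begin{aligned}
\operatorname{supp}\varphi\subset[t,\infty[\ &\Longrightarrow\ \operatorname{supp}K\varphi\subset[t,\infty[,\\
\operatorname{supp}\varphi\subset\,]-\infty,t]\ &\Longrightarrow\ \operatorname{supp}\check K\varphi\subset\,]-\infty,t].
\end{aligned}
\end{equation}

Let the $W^j$ be independent Brownian motions on $\R_+$, and write $W(g)=\sum_j\int_0^\infty g^j\,dW^j$ for $g\in L^2(\R;H)$. Let $W'$ be a white noise on $\R$, independent of $W$. For $\varphi\in L^2(0,1)$, extended by zero, we define
\begin{equation}\label{def_YB}
Y(\varphi)=W(\check K\varphi),\qquad B(\varphi)=W(K\varphi)+W'(L\varphi).
\end{equation}
Clearly $\E Y(\varphi)^2\le\|\varphi\|_2^2$. Since $K\varphi$ is supported in $\R_+$, \eqref{isometry} gives $\E B(\varphi)^2=\|\varphi\|_2^2$. By Kolmogorov's criterion, $Y_t=Y(\one_{]0,t]})$ and $B_t=B(\one_{]0,t]})$ have continuous versions, and $B$ is a standard Brownian motion.

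(i) Let $\varphi$ be supported in $[t,1]$ and $s\le t$. Then $B(\varphi)$ is uncorrelated with $B_s$ and, by \eqref{causal}, with every $W^j_s$. Both assertions follow, since all the variables are jointly Gaussian and the usual augmentation preserves Brownian motions.

(ii) By \eqref{causal}, $Y_t$ is a Wiener integral over $[0,t]$.

(iii) Let $h=|I|$ and $m=m(h)$. The measure
\[
\mu_h(d\xi)=\frac{|\hat\one_I(\xi)|^2}{2\pi h}\,d\xi
\]
is a symmetric probability, whose density is at most $\min(h,4/(h\xi^2))$. The set $\{\xi:n(\xi)=n\}$ has length at most $2^{n+2}$, and $|\xi|\ge2^n$ on it if $n\ge1$. Therefore
\begin{equation}\label{Fejer}
\mu_h\{\xi:n(\xi)=n\}\le C\,2^{-|n-m|}.
\end{equation}
By \eqref{def_YB}, Plancherel's theorem and \eqref{v_est},
\begin{align*}
\E\big(\Delta_I(Y-B)\big)^2&\le\|(\check K-K)\one_I\|_2^2+\|L\one_I\|_2^2\\
&=h\int\big(|v(-i\xi)-v(i\xi)|^2+1-|v(i\xi)|^2\big)\,\mu_h(d\xi)\\
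&\le Ch\sum_{n\ge0}2^{-|n-m|}\,\omega_n^2 .
\end{align*}
By \eqref{slow}, this is at most $Ch\,\omega_m^2$.

(iv) Since $\mu_h$ is symmetric, for both $Z=Y$ and $Z=B$ we have
\[
\E[\Delta_IZ\,\Delta_IW^j]=h\int v^j(i\xi)\,\mu_h(d\xi).
\]
By \eqref{v_est}, \eqref{Fejer} and \eqref{slow},
\[
\int|v(i\xi)-\gamma_m|\,\mu_h(d\xi)\le C\sum_{n\ge0}2^{-|n-m|}\big(\omega_n+|\gamma_n-\gamma_m|\big)\le C\omega_m .
\]
Summing over $I\in\pi$, we see that the mean of the variable in \eqref{cov_est} has absolute value at most $C\omega_{m(|\pi|)}$. Its variance is at most $32|\pi|$, by Lemma \ref{L_Gauss}.
\end{proof}

\begin{corollary}\label{C_cov}
Let $Z\in\{Y,B\}$ and fix $j$.
\begin{itemize}
\item[(i)] Along both dyadic schemes, $[Z,W^j]^n_1-\gamma^j_n\to0$ in $L^2$.
\item[(ii)] If $\gamma^j_k\to0$ as $k\to\infty$, then along every scheme $[Z,W^j]^n_t\to0$ in $L^2$ for each $t$.
\end{itemize}
\end{corollary}
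\begin{proof}
We average \eqref{cov_est} as in \eqref{average}. For a dyadic scheme, the intervals of $\pi$ have total length at least $1-2^{-n}$, and all but at most one of them have length $2^{-n}$. This gives (i). For (ii), the deterministic sum in \eqref{cov_est} is bounded by $\sup_{k\ge m(h_n)}|\gamma^j_k|$.
\end{proof}

\section{About the failure of Stricker's theorem}\label{S_failure}

\subsection{The basic process and its natural filtration}

We keep the notation of Section \ref{S_pair}. The natural filtration of $Y$ need not be $\F^W$, so we add to $Y$ a drift from which $W$ can be read. This is possible because a drift which is not square integrable can be detected exactly in white noise. Coding information into a path is also the device behind the example in \cite{Walsh}.

We need finite Borel functions $f_j\ge0$ on $[0,1]$, carried by disjoint sets, such that
\begin{equation}\label{f_j}
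f:=\sum_jf_j\in L^{3/2}(0,1),\qquad\int_If_j^2\,ds=\infty\quad\text{for every $j$ and every interval $I$}.
\end{equation}
To obtain them, enumerate as $(j_l,I_l)_{l\ge1}$ the pairs made of an index and a nonempty open subinterval of $]0,1[$ with rational endpoints. Choose inductively disjoint nowhere dense compact sets $E_l\subset I_l$ of positive measure. Choose $g_l\ge0$ carried by $E_l$, with $\|g_l\|_{3/2}\le2^{-l}$ and $g_l\notin L^2$. Then $f_j=\sum_{l:\,j_l=j}g_l$ satisfies \eqref{f_j}.

We set
\begin{equation}\label{def_X}
\rho_s=\sum_jf_j(s)W^j_s,\qquad R_t=\int_0^t\rho_s\,ds,\qquad X=Y+R,\qquad A=X-B .
\end{equation}
For each $s$, the first sum has at most one nonzero term, so that $\E\rho_s^2\le f(s)^2$. By Minkowski's inequality, $\E\|\rho\|_{3/2}^2\le\|f\|_{3/2}^2$. Thus $R$ is absolutely continuous, and $X$ is a continuous, centered, $\F^W$-adapted Gaussian process.

\begin{lemma}\label{L_decode}
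Let $Z\in\{Y,B\}$ and $0\le s<t\le1$. For every $r\in[s,t]$, the variable $W_r$ is measurable with respect to the completed $\sigma$-field $\mathcal E$ generated by the increments of $Z+R$ on $[s,t]$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a bounded Borel function carried by $]s,t]$. Then $U(\varphi)=Z(\varphi)+\int\varphi\rho$ is $\mathcal E$-measurable. Indeed this is clear for step functions. In general, $\varphi$ is an a.e.\ limit of uniformly bounded step functions $\varphi_l$ carried by $]s,t]$, and $U(\varphi_l)\to U(\varphi)$ in $L^1$.

Fix $j$ and an interval $I\subset\,]s,t]$ whose closure contains $r$. For $l\ge1$, set
\[
g=\one_I\min(f_j,l),\qquad\varphi=\frac{g}{\int gf_j}.
\]
Since $\int gf_j\ge\|g\|_2^2$, we have $\|\varphi\|_2\le1/\|g\|_2$, which tends to $0$ as $l\to\infty$ by \eqref{f_j}. Moreover $\varphi\rho=\varphi f_jW^j$, and $\varphi f_j$ is a probability density on $I$. Therefore
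\[
\E|U(\varphi)-W^j_r|\le\|\varphi\|_2+|I|^{1/2}.
\]
We let $l\to\infty$ and then $|I|\to0$.
\end{proof}

\begin{proposition}\label{P_X}
\begin{itemize}
\item[(i)] $\F^X=\F^W$.
\item[(ii)] $A$ is $\G$-adapted, has zero quadratic variation and has quadratic modulus $\omega$. In particular $X=B+A$ is a $\G$-Dirichlet process, and $[X,X]_t=t$ along every scheme.
\end{itemize}
\end{proposition}
\begin{proof}
Item (i) follows from Lemma \ref{L_decode}, since $X$ is $\F^W$-adapted.

For (ii), we write $A=A'+R$ with $A'=Y-B$. Proposition \ref{P_pair}-(iii) and H\"older's inequality give, for every family $\pi$,
\begin{equation}\label{AR}
\E[A',A']_\pi\le C\omega_{m(|\pi|)}^2,\qquad
[R,R]_\pi\le|\pi|^{2/3}\sum_{I\in\pi}\Big(\int_I|\rho|^{3/2}\Big)^{4/3}\le|\pi|^{2/3}\|\rho\|_{3/2}^2 .
\end{equation}
So $\E[A,A]_\pi\to0$ as $|\pi|\to0$. By \eqref{average} and Lemma \ref{L_unif}-(i), $A$ has zero quadratic variation.

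Recall that $\omega_k\ge2^{-k/8}\omega_0$. By \eqref{AR}, $R$ has quadratic modulus $\omega$. With $C$ as in \eqref{AR}, Lemma \ref{L_Gauss} and Chebyshev's inequality yield
\[
\P\big([A',A']_{D_k}>(C+1)\,\omega_k^2\big)\le32\cdot2^{-k}\omega_k^{-4}\le32\,\omega_0^{-4}\,2^{-k/2}.
\]
By the Borel--Cantelli lemma, $A'$ has quadratic modulus $\omega$, and hence so has $A$. The last assertion follows from $[B,B]_t=t$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Necessity of the Dini condition}

We can now state the main result.

\begin{theorem}\label{T_main}
Let $\omega$ be regular, with $\sum_k\omega_k=\infty$. Consider the real continuous centered Gaussian processes $X=B+A$ such that, for some filtration $\G$, the process $B$ is a $\G$-Brownian motion and $A$ is a $\G$-adapted process with zero quadratic variation and quadratic modulus $\omega$. Each of the following properties is satisfied by one of these Dirichlet processes.
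\begin{itemize}
\item[(i)] $\F^X$ is generated by a two-dimensional Brownian motion, and $X$ is not an $\F^X$-weak Dirichlet process along either dyadic scheme.
\item[(ii)] Along every scheme, $[X,N]=0$ for all $\F^X$-local martingales $N$, and
\begin{equation}\label{no_dec}
[X-S,X-S]_t=t+[S,S]_t
\end{equation}
for all $\F^X$-semimartingales $S$.
\end{itemize}
In both cases $X$ is not an $\F^X$-Dirichlet process.
\end{theorem}
\begin{proof}
The statement is unchanged if $\omega_k$ is replaced by $\omega_{\max(k,k_0)}$. Taking $k_0$ large, we may suppose that $\omega$ is as in Hypothesis \ref{H_data}. We set $\theta_k=\sum_{l<k}\omega_l$, so that $\theta_k\to\infty$ and $\theta_{k+1}-\theta_k\to0$. In both cases $X$ is defined by \eqref{def_X}, for a suitable choice of $(\gamma_k)$. By Proposition \ref{P_X}, it belongs to the announced class and $\F^X=\F^W$.

(i) We take $H=\R^2$ and $\gamma_k=(\cos\theta_k,\sin\theta_k)$. By Corollary \ref{C_cov}-(i) and \eqref{FV}, along each dyadic scheme,
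\[
[X,W^1]^n_1-\cos\theta_n\longrightarrow0\quad\text{in probability.}
\]
Every point of $[-1,1]$ is a cluster value of $(\cos\theta_n)$, so $[X,W^1]$ does not exist. But $W^1$ is a continuous $\F^X$-martingale. If $X$ were an $\F^X$-weak Dirichlet process with local martingale part $M$, then $[X,W^1]$ would exist and equal $[M,W^1]$. This proves (i). By Remark \ref{R_def}-2, $X$ is not an $\F^X$-Dirichlet process.

(ii) We take $H=\ell^2$. Let $\gamma(\cdot)$ be the curve on the unit sphere given by
\[
\gamma\Big(\frac{(j-1)\pi}2+\theta\Big)=\cos\theta\;e_j+\sin\theta\;e_{j+1},\qquad j\ge1,\quad0\le\theta\le\frac\pi2 .
\]
It is $1$-Lipschitz, so $\gamma_k=\gamma(\theta_k)$ satisfies Hypothesis \ref{H_data}. For each $j$ we have $\gamma^j_k=0$ when $k$ is large.

Fix a scheme and a time $t$. Let $\mathcal N$ be the vector space of those square integrable $\F^W$-martingales $N$ for which $[X,N]^n_t\to0$ in probability. We have $\sup_n\E[X,X]^n_t<\infty$, by Proposition \ref{P_pair}-(ii) and \eqref{AR}, and
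\[
\E\big|[X,N]^n_t\big|\le\big(\E[X,X]^n_t\big)^{1/2}\,\|N_1-N_0\|_{L^2(\Omega)} .
\]
Hence $\mathcal N$ is closed in the space of square integrable martingales. Consider now
\begin{equation}\label{elementary}
N=\zeta\,\big(W^j_{\cdot\wedge b}-W^j_{\cdot\wedge a}\big),\qquad a<b,\quad\zeta\text{ bounded and $\F^W_a$-measurable.}
\end{equation}
The difference between $[X,N]^n_t$ and $\zeta\big([X,W^j]^n_{t\wedge b}-[X,W^j]^n_{t\wedge a}\big)$ involves only the intervals containing $a$ or $b$. It tends to $0$ by continuity. By Corollary \ref{C_cov}-(ii) and \eqref{FV}, we get $N\in\mathcal N$. By the martingale representation theorem, the constants and the martingales \eqref{elementary} span a dense subspace. So $\mathcal N$ contains all square integrable martingales. (A reduction of this kind to the driving Brownian motion appears in \cite{GR}.)

Every $\F^W$-local martingale $N$ is continuous. It therefore coincides with a bounded martingale outside an event of arbitrarily small probability. Hence $[X,N]^n_t\to0$ in probability for each $t$, and Lemma \ref{L_unif}-(ii) gives $[X,N]=0$. Together with \eqref{FV}, this shows that $[X,S]=0$ for every $\F^W$-semimartingale $S$. Since $[X,X]_t=t$, we obtain \eqref{no_dec} by bilinearity. In particular $X-S$ never has zero quadratic variation.
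\end{proof}

\begin{corollary}\label{C_iff}
For a regular sequence $\omega$, the following are equivalent.
\begin{itemize}
\item[(1)] $\sum_k\omega_k<\infty$.
\item[(2)] For every filtration $\G$, each sum of a $\G$-semimartingale and a process with quadratic modulus $\omega$ is a Dirichlet process in every subfiltration of $\G$ to which it is adapted.
\item[(3)] For every filtration $\G$, each Gaussian process which is the sum of a $\G$-Brownian motion and a $\G$-adapted process with quadratic modulus $\omega$ is a weak Dirichlet process along $(D_n)$ in its natural filtration.
\end{itemize}
\end{corollary}
\begin{proof}
(1) implies (2) by Theorem \ref{T_Dini}, (2) implies (3) by Remark \ref{R_def}-2, and (3) implies (1) by Theorem \ref{T_main}-(i).
\end{proof}

\begin{example}
Let $\beta>0$. Stricker's theorem holds for all continuous remainders satisfying $[A,A]_{D_k}=O(k^{-\beta})$ a.s.\ if and only if $\beta>2$. It holds for all those satisfying $[A,A]_{D_k}=O(k^{-2}(\log k)^{-\beta})$ a.s.\ if and only if $\beta>2$.
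\end{example}

\subsection{The case of time reversal}

The semimartingale property can be lost under time reversal, see \cite{Walsh}. We finish by showing that even the weak Dirichlet property can be lost.

\begin{proposition}\label{P_reversal}
There is a real Gaussian semimartingale $S$, the sum of a Brownian motion and an adapted absolutely continuous process, such that $\hat S_t=S_{1-t}-S_1$ is not an $\F^{\hat S}$-weak Dirichlet process along either dyadic scheme.
\end{proposition}
\begin{proof}
We use the data of the proof of Theorem \ref{T_main}-(i), and we take the $\G$-semimartingale $S=B+R$. Let
\[
\mathcal H_t=\sigma\big(W_r,\ B_r-B_1:\ 1-t\le r\le1\big).
\]
By Lemma \ref{L_decode} and \eqref{def_X}, for $t>0$ the $\sigma$-fields $\mathcal H_t$ and $\sigma(\hat S_s:s\le t)$ have the same completion. So $\F^{\hat S}$ is the usual augmentation of $(\mathcal H_t)$. Consider the continuous adapted Gaussian process
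\[
N_t=W^1_{1-t}-W^1_1+\int_{1-t}^1\frac{W^1_s}s\,ds ,
\]
whose last term has finite variation. Let $r=1-t>0$. The increments of $N$ after time $t$ are linear functionals of the bridge $(W^1_s-\frac srW^1_r)_{s\le r}$. This bridge is uncorrelated with $W_r$ and, by Proposition \ref{P_pair}-(i), with the increments of $(W,B)$ after time $r$. It is therefore independent of $\mathcal H_t$, and $N$ is an $\F^{\hat S}$-martingale.

Fix a dyadic scheme. By \eqref{FV}, up to a term tending to $0$, the variable $[\hat S,N]^n_1$ is the average of $[B,W^1]_\pi$ over the reflections of the families in \eqref{average}. Reflection preserves lengths. As in Corollary \ref{C_cov}-(i), estimate \eqref{cov_est} gives $[\hat S,N]^n_1-\cos\theta_n\to0$ in probability. So $[\hat S,N]$ does not exist, and we conclude as in Theorem \ref{T_main}-(i).
\end{proof}

\appendix
\section{Construction of the holomorphic multiplier}\label{S_app}

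\begin{proof}[Proof of Lemma \ref{L_v}]
Throughout the proof $\Re z\ge0$ and $n=n(z)$. Thus $|z|<2^{n+1}$, and $|z|\ge2^n$ if $n\ge1$. We repeatedly use the bound $|z+\lambda|\ge\max(|z|,\lambda)$ for $\lambda>0$.

\emph{Step 1.} We interpolate the sequence $(\gamma_k)$ by
\[
u(z)=\gamma_0+\sum_{k\ge0}(\gamma_{k+1}-\gamma_k)\,\frac z{z+2^k}.
\]
The series converges uniformly on bounded subsets of the closed half-plane. We have
\[
u(z)-\gamma_n=-\sum_{k<n}(\gamma_{k+1}-\gamma_k)\frac{2^k}{z+2^k}+\sum_{k\ge n}(\gamma_{k+1}-\gamma_k)\frac z{z+2^k}.
\]
By \eqref{slow}, it follows that
\begin{equation}\label{u1}
|u(z)-\gamma_n|\le\sum_{k<n}\omega_k2^{k-n}+\sum_{k\ge n}\omega_k2^{n+1-k}\le C\omega_n .
\end{equation}
In particular $|u|\le C$.

\emph{Step 2.} We show that on the imaginary axis $|u|$ differs from $1$ only at second order. Let $z=i\xi$. Set $q_{-1}=1$ and, for $k\ge0$,
\[
q_k=\Re\frac{z}{z+2^k}=\frac{\xi^2}{\xi^2+4^k},\qquad w_k=q_{k-1}-q_k .
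\]
The $w_k$ are nonnegative with sum $1$, and summation by parts gives $\Re u(z)=\sum_kw_k\gamma_k$. Moreover
\[
w_k\le\min(q_{k-1},1-q_k)\le16\cdot4^{-|k-n|}.
\]
Since the $\gamma_k$ are unit vectors, \eqref{slow} yields
\[
0\le1-|\Re u(z)|^2=\sum_kw_k|\gamma_k-\Re u(z)|^2\le\sum_kw_k|\gamma_k-\gamma_n|^2\le C\omega_n^2 .
\]
By \eqref{u1}, $|\Im u(z)|\le C\omega_n$. So there is an absolute constant $C_1$ such that
\begin{equation}\label{u2}
\big|\,|u(i\xi)|^2-1\,\big|\le C_1\,\omega_n^2 .
\end{equation}

\emph{Step 3.} We divide $u$ by a holomorphic factor which makes it a contraction. Set
\[
\eta(z)=C_1\sum_{k\ge0}(\omega_k^2-\omega_{k+1}^2)\,\frac{2^{k+1}}{z+2^{k+1}},\qquad v(z)=\frac{u(z)}{1+\eta(z)} .
\]
The series converges uniformly, and each term has nonnegative real part. Hence $|1+\eta|\ge1$. The function $v$ is then bounded, continuous, and holomorphic in the open half-plane, and $v(\bar z)=\overline{v(z)}$. By \eqref{slow},
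\begin{equation}\label{eta}
|\eta(z)|\le C_1\Big(\sum_{k<n}\omega_k^2\,2^{k+1-n}+\omega_n^2\Big)\le C\omega_n^2 .
\end{equation}
Since $|v-u|\le|u|\,|\eta|$, the first estimate in \eqref{v_est} follows from \eqref{u1} and \eqref{eta}.

Let again $z=i\xi$. For $k\ge n$, the real part of $2^{k+1}/(z+2^{k+1})$ equals $4^{k+1}/(\xi^2+4^{k+1})\ge1/2$. Therefore $\Re\eta(z)\ge C_1\omega_n^2/2$, and by \eqref{u2},
\[
|1+\eta(z)|^2\ge1+C_1\omega_n^2\ge|u(z)|^2 .
\]
This means that $|v(z)|\le1$. Finally, by \eqref{u2} and \eqref{eta},
\[
1-|v(z)|^2\le|1+\eta(z)|^2-|u(z)|^2\le2|\eta(z)|+|\eta(z)|^2+C_1\omega_n^2\le C\omega_n^2 .
\]
This is the second estimate in \eqref{v_est}.
\end{proof}

\end{document}
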